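\documentclass[a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\newtheorem{defin}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}
\title{The de Bruijn--Springer theorem, sharp Schoenberg inequalities and majorization of critical points in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We extend the majorization theory of zeros and critical points from one variable to products of affine functions on $\C^d$. For every essential complex hyperplane arrangement with positive weights, the critical points of the product are majorized by the vertices of the arrangement. The mass of a vertex is the expected number of $\beta$-nbc bases at that vertex when the hyperplanes are ordered at random. We also prove Schoenberg's inequality in this generality and show that equality characterizes real arrangements. For $n$ hyperplanes in general position, the sharp Schoenberg constant is $(n-d-1)/n$. Finally, we find the sharp uncentered constants for all exponents $p>0$ and extend Pereira's theorem on real parts.
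\end{abstract}
\maketitle

\section{Introduction}

\subsection{The de Bruijn--Springer theorem in several variables}
Consider a complex polynomial with zeros $z_1,\dots,z_n$ and critical points $w_1,\dots,w_{n-1}$. De Bruijn and Springer \cite{DS47} conjectured that every convex function $\varphi:\C\to\R$ satisfies
\begin{equation}\label{eq:dbs}
\sum_{k=1}^{n-1}\varphi(w_k)\le\frac{n-1}{n}\sum_{j=1}^n\varphi(z_j).
\end{equation}
Schoenberg \cite{Sch86} conjectured that, when $\sum_jz_j=0$,
\begin{equation}\label{eq:sch}
\sum_{k=1}^{n-1}|w_k|^2\le\frac{n-2}{n}\sum_{j=1}^n|z_j|^2,
\end{equation}
with equality exactly for collinear zeros. Pereira \cite{Per03} and Malamud \cite{Mal05} proved both conjectures, and Borcea \cite{Bor07} extended \eqref{eq:dbs} to positive charges. Higher moments were studied in \cite{KT16,TZ25} and reciprocal moments in \cite{Hol26}. Zhang \cite{Zha26} recently found the optimal constants for all positive exponents, with and without the centroid condition.

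These results concern products of linear factors in one variable. Such products are also basic objects in several variables. Their critical points include the analytic centers of polytopes, the solutions of likelihood and scattering equations \cite{ST21}, and the solutions of Bethe ansatz equations \cite{Var95}. The number of critical points is well understood. We ask about their position.

\begin{prob}\label{prob}
Do \eqref{eq:dbs} and \eqref{eq:sch} extend to products of affine functions on $\C^d$? If so, what replaces the zeros, and what are the optimal constants?
\end{prob}

We answer Problem~\ref{prob} with no assumption of genericity or reality.

Let $\cA$ be an arrangement of distinct affine hyperplanes $H_i=\{f_i=0\}$, $1\le i\le n$, in $\C^d$. A \emph{flat} is a nonempty intersection of hyperplanes of $\cA$, including $\C^d$ itself. Flats of dimension $0$ and $1$ are called \emph{vertices} and \emph{lines}. We always assume that $\cA$ is \emph{essential}, which means that its vertex set $V$ is nonempty. Fix weights $\alpha_i>0$, and put
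\[
|\alpha|=\sum_i\alpha_i,\qquad U=\C^d\setminus\bigcup_iH_i,\qquad
\omega=\sum_i\alpha_i\frac{df_i}{f_i},\qquad \beta=|\chi(U)|,
\]
where $\chi$ is the Euler characteristic. The \emph{critical points} of $\prod_if_i^{\alpha_i}$ are the zeros of $\omega$ in $U$. They are isolated, and there are $\beta$ of them counted with multiplicity (see Lemma~\ref{lem:model}). We denote them by $w_1,\dots,w_\beta$.

The vertices will replace the zeros, but they must be given suitable masses. Call $I\subseteq\{1,\dots,n\}$ \emph{independent} if the $df_i$, $i\in I$, are linearly independent, and then write $X_I=\bigcap_{i\in I}H_i$. An independent set with $d$ elements is a \emph{basis}. Let $\prec$ be a total order on $\{1,\dots,n\}$.
\begin{itemize}
\item An independent set $I$ is \emph{nbc} (has no broken circuit) if, for every nonempty $S\subseteq I$, the first index $h$ with $H_h\supseteq X_S$ belongs to $S$.
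\item A basis $I$ is \emph{passive} if, for every $i\in I$, there is $j\prec i$ such that $(I\setminus\{i\})\cup\{j\}$ is a basis.
\end{itemize}
The passive nbc bases are the $\beta$-nbc bases of Ziegler \cite{Zie92} and Falk--Terao \cite{FT97}.

\begin{defin}[Vertex masses]\label{def:mass}
Order the indices at random by drawing them without replacement, with probabilities proportional to the weights. The \emph{mass} $m_v$ of a vertex $v$ is the expected number of passive nbc bases $I$ with $X_I=\{v\}$.
\end{defin}

If exactly $d$ hyperplanes contain $v$, this has a simple meaning. On each line, mark the point where it is cut by the first hyperplane transversal to it. Then $m_v$ is the probability that $v$ is not marked.

\begin{thm}\label{thm:main}
For every essential arrangement in $\C^d$ and all positive weights, there are numbers $s_{kv}\ge0$ such that
\[
\sum_{v\in V}s_{kv}=1,\qquad \sum_{v\in V}s_{kv}\,v=w_k,\qquad \sum_{k=1}^\beta s_{kv}=m_v.
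\]
Consequently, every convex function $\varphi:\C^d\to\R$ satisfies
\begin{equation}\label{eq:main}
\sum_{k=1}^\beta\varphi(w_k)\le\sum_{v\in V}m_v\,\varphi(v).
\end{equation}
Moreover, $\sum_vm_v=\beta$ and $\sum_kw_k=\sum_vm_vv$.
\end{thm}

Since $\varphi=1$ gives equality, none of the masses can be lowered. For $d=1$ we have $m_v=1-\alpha_v/|\alpha|$, where $\alpha_v$ is the weight of the point $v$. If the weights are the multiplicities of the zeros, adding $(\alpha_v-1)\varphi(v)$ to both sides for each $v$ gives \eqref{eq:dbs}.

The proof has three parts.
\begin{itemize}
\item We realize the critical points as the joint spectrum of compressions of commuting normal operators, whose joint spectrum is $V$.
\item We show that the orthogonal projection defining the compressions is the expectation of oblique projections, one for each order $\prec$.
\item We read off the diagonal of each oblique projection in the nbc basis.
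\end{itemize}

\begin{rem}
Take the lines $x=0$, $x=1$, $y=0$, $y=1$, $x=y$ in $\C^2$, with unit weights. The two critical points are $(\frac12\pm\frac1{\sqrt{20}},\frac12\mp\frac1{\sqrt{20}})$. Each of $(0,1)$ and $(1,0)$ has mass $1-\frac13-\frac13+\frac2{15}=\frac7{15}$, and each of the triple points has mass $\frac8{15}$.
\end{rem}

\subsection{Sharp Schoenberg-type inequalities and majorization of real parts}
Let $\|\cdot\|$ be the Euclidean norm. We call $\cA$ \emph{real} if there are complex affine coordinates in which every $H_i$ has a real equation. For $d=1$ this is collinearity. In \eqref{eq:kappa} we define numbers $\kappa_{vv'}=\kappa_{v'v}\ge0$, which depend only on the weights and the labelled intersection poset of $\cA$.

\begin{thm}\label{thm:schoenberg}
For every essential arrangement and all positive weights,
\begin{equation}\label{eq:schd}
\sum_{k=1}^\beta\|w_k\|^2\le\sum_{v\in V}m_v\|v\|^2-\sum_{\{v,v'\}\subseteq V}\kappa_{vv'}\|v-v'\|^2.
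\end{equation}
If $\beta\ge1$, equality holds if and only if $\cA$ is real.
\end{thm}

The coefficients have a closed form when no parallelism occurs; any number of hyperplanes may still pass through a vertex. For a flat $X$, put $\alpha_X=\sum_{H_i\supseteq X}\alpha_i$. Let $\mu_X$ be the number of nbc sets $I$ with $X_I=X$, which is the absolute value of the M\"obius function at $X$.

\begin{prop}\label{prop:explicit}
Suppose that every hyperplane of $\cA$ meets every line of $\cA$. Then
\[
m_v=\mu_v\Bigl(1-\frac{\alpha_v}{|\alpha|}\Bigr),\qquad
\kappa_{vv'}=\frac{\mu_X(\alpha_v-\alpha_X)(\alpha_{v'}-\alpha_X)}{|\alpha|^2},
\]
where $v\ne v'$ lie on a line $X$ of $\cA$. If no line of $\cA$ contains both, then $\kappa_{vv'}=0$.
\end{prop}

We say that $n>d$ hyperplanes are in \emph{general position} if any $d$ of them meet in exactly one point and no $d+1$ have a common point. With unit weights there are then $\binom nd$ vertices, each of mass $(n-d)/n$, and $\binom{n-1}d$ critical points. By Theorem~\ref{thm:main}, the two lists have the same centroid.

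\begin{thm}\label{thm:constants}
For $n>d$ hyperplanes in general position with unit weights,
\[
\sum_k\|w_k\|^p\le C\sum_{v\in V}\|v\|^p
\]
in each case of Table~\ref{tab}. Each constant is optimal for all $n$, $d$ and $p$ in its range.
\end{thm}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
$C$ & $p$ & Centroid & The case $d=1$\\ \hline
$(n-d-1)/n$ & $p=2$ & $0$ & Pereira \cite{Per03}, Malamud \cite{Mal05}\\ \hline
$(n-d)/n$ & $p\ge1$ & arbitrary & de Bruijn--Springer \cite{DS47}\\ \hline
$((n-d)/n)^p$ & $0<p<1$ & arbitrary & Zhang \cite{Zha26}\\ \hline
\end{tabular}
\caption{Optimal constants in $\C^d$.}\label{tab}
\end{table}

For $d\ge2$ we do not determine the centered constants with $p\ne2$.

If the $f_i$ are real, Varchenko \cite{Var95} showed that the critical points are the weighted analytic centers of the bounded regions of $\cA$ in $\R^d$, one for each region. Theorems~\ref{thm:main} and~\ref{thm:schoenberg} then give exact formulas for the mean and variance of these centers in terms of the vertices. The next result compares complex critical points with analytic centers. For $d=1$ it is Pereira's projection theorem \cite[Theorem~4.6]{Per03}.

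\begin{thm}\label{thm:real}
Let $f_i=b_i-z_i$, where $b_i$ is a real linear form and $z_i\in\C$. Suppose that the hyperplanes $\{b_i=\Re z_i\}$ are distinct and that exactly $d$ of them pass through each of their vertices. Let $\xi_1,\dots,\xi_\beta\in\R^d$ be the critical points of $\prod_i(b_i-\Re z_i)^{\alpha_i}$. Then there is a doubly stochastic matrix $(t_{kr})$ with
\[
\Re w_k=\sum_{r=1}^\beta t_{kr}\,\xi_r,\qquad 1\le k\le\beta.
\]
\end{thm}

\subsection{Relation to earlier work}
The use of compressions and Schur triangularization comes from Pereira and Malamud. Malamud \cite{Mal05} also majorized products of critical points by products of zeros; Remark~\ref{rem:products} obtains this from one special arrangement. Borcea \cite{Bor08} proved related convex-order inequalities for Lam\'e equations. The bare inclusion of the $w_k$ in the convex hull of $V$ also follows from the classical formula expressing a weighted least squares solution as a convex combination of vertices; see \cite{BT90}.

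On the arrangement side, our inner product is a Hermitian version of the contravariant form of Schechtman and Varchenko \cite{SV91}. Varchenko \cite{Var11} studied the resulting representation of the algebra of functions on the critical set by commuting operators. Lemma~\ref{lem:model} is a version of that correspondence, and we include a proof. The averaging in Proposition~\ref{prop:P} is in the spirit of the work on matroid Laplacians in \cite{KRS00,Den01} and of Brown's semigroup walks \cite{Bro00}. We know of no earlier form of \eqref{eq:main} or \eqref{eq:schd} for general arrangements.

\subsection{Organization of this paper}
Section~\ref{sec:forms} constructs the projection and computes the vertex masses. Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:schoenberg} and Proposition~\ref{prop:explicit} are proved in Section~\ref{sec:sch}, and Theorems~\ref{thm:constants} and~\ref{thm:real} in Section~\ref{sec:last}.

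\section{Logarithmic forms and the vertex masses}\label{sec:forms}

Put $e_i=df_i/f_i$ and $e_I=e_{i_1}\wedge\dots\wedge e_{i_k}$ for $I=\{i_1<\dots<i_k\}$. This form vanishes when $I$ is dependent. Let $A^k$ be the complex span of the $e_I$ with $|I|=k$, where $A^0=\C$. For a flat $X$, let $A_X$ be the span of the $e_I$ with $I$ independent and $X_I=X$. We use the following form of the Brieskorn and Orlik--Solomon theorems.

\begin{lem}[{\cite[Chapters~3 and~5]{OT92}}]\label{lem:OS}
For any order $\prec$, the forms $e_I$ with $I$ nbc and $|I|=k$ are a basis of $A^k$. If $J$ is independent, then $e_J$ is an integer combination of the $e_I$ with $I$ nbc and $X_I=X_J$. The coefficients depend only on the order and the labelled intersection poset. Finally, $\dim A^k$ is the $k$-th Betti number of $U$.
\end{lem}

Thus $A^k$ is the direct sum of the $A_X$ with $\operatorname{codim}X=k$, and $\dim A_X=\mu_X$. There is also a conjugate-linear involution $\eta\mapsto\eta^\#$ of $A^k$ that fixes every $e_I$.

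For $\eta\in A_X$, choose $x_0\in X$, and let $\partial\eta$ be the contraction of $\eta$ with the vector field $x-x_0$. The contraction of $e_i$ equals $1$ whenever $f_i(x_0)=0$. Hence, for independent $I$,
\begin{equation}\label{eq:partial}
\partial e_I=\sum_{r=1}^k(-1)^{r-1}e_{I\setminus\{i_r\}}.
\end{equation}
This defines $\partial:A^k\to A^{k-1}$ independently of the points $x_0$, and $\partial^2=0$. We also write $e_j$ and $\omega$ for left exterior multiplication by these forms.

\begin{lem}\label{lem:inner}
The spaces $A^k$ carry Hermitian inner products for which the $A_X$ are mutually orthogonal, $\#$ is antiunitary, and $\partial^*=\omega$.
\end{lem}

\begin{proof}
Let $C^k$ have an orthogonal basis of symbols $[I]$, indexed by the independent $k$-sets, with $\|[I]\|^2=\prod_{i\in I}\alpha_i^{-1}$. Regard the symbols as alternating in their indices, and as zero on dependent lists. Define $\widetilde\partial$ by \eqref{eq:partial}, and put $\widetilde\omega[I]=\sum_j\alpha_j[j,I]$. Comparing matrix entries shows that $\widetilde\partial^*=\widetilde\omega$.

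The surjection $\sigma:[I]\mapsto e_I$ intertwines these operators with $\partial$ and $\omega$. Both therefore preserve $\ker\sigma$. Since they are adjoint, both preserve $(\ker\sigma)^\perp$ as well. Transfer the inner product from $(\ker\sigma)^\perp$ to $A^k$. By Lemma~\ref{lem:OS}, $\ker\sigma$ is a direct sum over the flats and is invariant under conjugation of coefficients. This gives the other two assertions.
\end{proof}

Let $\Pi_X$ be the orthogonal projection onto $A_X$. Put
\[
Z=\ker(\partial:A^d\to A^{d-1}),\qquad\text{so that}\qquad Z^\perp=\omega A^{d-1},
\]
and let $P$ be the orthogonal projection of $A^d$ onto $Z$. To compute $P$ we use the operators
\[
N_j=1-\partial e_j-e_j\partial,\qquad 1\le j\le n.
\]
They preserve degree and commute with $\partial$. On $A^d$ we have $N_j=1-e_j\partial$.

\begin{lem}\label{lem:N}
If $H_j\cap X\ne\emptyset$, then $N_jA_X=0$. Moreover, $N_{j_r}\cdots N_{j_1}A^k$ is contained in the sum of the $A_X$ over flats $X$ on which $f_{j_1},\dots,f_{j_r}$ are all constant.
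\end{lem}

\begin{proof}
Let $\eta\in A_X$. If $x_0\in H_j\cap X$, contraction with $x-x_0$ gives $\partial(e_j\eta)=\eta-e_j\partial\eta$. This is the first assertion.

If $H_j\cap X=\emptyset$, then $f_j$ is constant on $X$, so $e_j\eta=0$ and $N_j\eta=\eta-e_j\partial\eta$. The components of $\partial\eta$ belong to flats $Y\supset X$ with $\dim Y=\dim X+1$. If $f_j$ is constant on $Y$, then $e_jA_Y=0$. Otherwise $e_jA_Y\subseteq A_{Y\cap H_j}$. In that case $X$ and $Y\cap H_j$ are level sets of $f_j$ in $Y$, hence translates of one another. Thus all components of $N_j\eta$ belong to translates of $X$. The second assertion follows by induction on $r$.
\end{proof}

For an order $j_1\prec\dots\prec j_n$, let $P_\prec=N_{j_n}\cdots N_{j_1}$, acting on $A^d$.

\begin{prop}\label{prop:P}
We have $\dim Z=\beta$. For the random order of Definition~\ref{def:mass},
\[
P=\E P_\prec,\qquad \tr(\Pi_vP)=m_v\quad(v\in V).
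\]
\end{prop}

\begin{proof}
\emph{Step 1: The dimension of $Z$.}
Since $\cA$ is essential, the $f_j$ cannot all be constant on a flat of positive dimension. By Lemma~\ref{lem:N}, $N_{j_n}\cdots N_{j_1}=0$ on $A^k$ for $k<d$. Each $N_j$ induces the identity on the homology of $\partial$. The complex $(A^\bullet,\partial)$ is therefore exact in degrees below $d$, and
\[
\dim Z=\Bigl|\sum_k(-1)^k\dim A^k\Bigr|=\beta.
\]
We also obtain $\partial P_\prec=N_{j_n}\cdots N_{j_1}\partial=0$. As each $N_j$ fixes $Z$ pointwise, $P_\prec$ is a projection onto $Z$.

\medskip\noindent\emph{Step 2: The range of $1-P_\prec$.}
Let $W$ be the span of the $e_I$ over nbc bases that are not passive. We show that $(1-P_\prec)A^d\subseteq W$. On $A^d$,
\begin{equation}\label{eq:tele}
N_{j_r}\cdots N_{j_1}-N_{j_{r-1}}\cdots N_{j_1}=-e_{j_r}N_{j_{r-1}}\cdots N_{j_1}\partial.
\end{equation}
By Lemma~\ref{lem:N}, the range of \eqref{eq:tele} is contained in a sum of spaces $e_jA_X$, where $X$ is a line and $j$ is the first index for which $f_j$ is nonconstant on $X$. It thus suffices to take an nbc set $R$ with $X_R=X$ and to prove that the basis $I=R\cup\{j\}$ is nbc and not passive.

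It is not passive, because $j$ cannot be exchanged for an earlier index. Let $S\subseteq I$ be nonempty, and let $h$ be the first index with $H_h\supseteq X_S$. If $j\notin S$, then $h\in S$ because $R$ is nbc. Suppose that $j\in S$ and $h\notin S$. Then $h$ precedes every element of $S$. In particular $h\prec j$, so $f_h$ is constant on $X$. It vanishes at the point $X_I\subset X$, and hence on $X$.

Now $f_h$ is a linear combination of the $f_i$, $i\in S$. Restriction to $X$ shows that the coefficient of $f_j$ is zero. So $S\setminus\{j\}$ is nonempty and $H_h\supseteq X_{S\setminus\{j\}}$. This contradicts the nbc property of $R$.

\medskip\noindent\emph{Step 3: The diagonal of $P_\prec$.}
We claim that $Z\cap W=0$. Expand a nonzero $\eta\in Z$ in the nbc basis. Among the bases that occur, choose $I$ for which the sum of the positions of its elements in $\prec$ is largest. Subsets of nbc sets are nbc, so \eqref{eq:partial} gives the nbc expansion of $\partial\eta=0$. For each $i\in I$, the term $e_{I\setminus\{i\}}$ must be cancelled by the boundary of another basis $(I\setminus\{i\})\cup\{j\}$ occurring in $\eta$. The choice of $I$ forces $j\prec i$. Hence $I$ is passive, and $\eta\notin W$.

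Let $I$ be an nbc basis. By Step~2, $P_\prec e_I-e_I\in W$. If $I$ is passive, the coefficient of $e_I$ in $P_\prec e_I$ is therefore $1$. If it is not, then $P_\prec e_I\in Z\cap W=0$. Since $\Pi_v$ is diagonal in the nbc basis,
\begin{equation}\label{eq:count}
\tr(\Pi_vP_\prec)=\#\{\text{passive nbc bases }I\text{ with }X_I=\{v\}\}.
\end{equation}

\medskip\noindent\emph{Step 4: Averaging.}
Let $j_1,j_2,\dots$ be independent random indices, each equal to $j$ with probability $\alpha_j/|\alpha|$. Their order of first appearance, $\prec$, has the law in Definition~\ref{def:mass}. Identity \eqref{eq:tele} holds for this sequence too. By Lemma~\ref{lem:N}, its right side vanishes when $j_r$ has appeared earlier. So the products $N_{j_r}\cdots N_{j_1}$ on $A^d$ almost surely stabilize at
\[
M(j_1,j_2,\dots)=P_\prec.
\]
Clearly $M(j_1,j_2,\dots)=M(j_2,j_3,\dots)N_{j_1}$. Taking expectations shows that $Q=\E P_\prec$ satisfies
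\[
Q=Q\Bigl(1-\frac{\omega\partial}{|\alpha|}\Bigr).
\]
Thus $Q$ vanishes on the range of $\omega\partial=\partial^*\partial$, which is $Z^\perp$. It is the identity on $Z$, so $Q=P$. Averaging \eqref{eq:count} gives $\tr(\Pi_vP)=m_v$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

For an affine function $\ell$ on $\C^d$, define
\[
D_\ell=\sum_{v\in V}\ell(v)\Pi_v,\qquad T_\ell=PD_\ell|_Z.
\]
Let $\cO$ be the quotient of $\C[x_1,\dots,x_d,f_1^{-1},\dots,f_n^{-1}]$ by the ideal generated by the coefficients of $\omega$. The multiplicity of a critical point is the dimension of the corresponding local algebra of $\cO$. We need the following count for generic weights.

\begin{lem}[Orlik--Terao \cite{OT95}]\label{lem:OT}
Let $\cA$ be essential. For all $\alpha\in\C^n$ outside a proper algebraic subset, $\omega$ has exactly $\beta$ zeros in $U$, all of them nondegenerate.
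\end{lem}

\begin{lem}\label{lem:model}
For all positive weights, the map
\[
\rho:A^d\to\cO,\qquad g\,dx_1\wedge\dots\wedge dx_d\mapsto g,
\]
vanishes on $Z^\perp$ and restricts to an isomorphism $Z\to\cO$. It carries $T_\ell$ to multiplication by $\ell$. In particular, there are exactly $\beta$ critical points, counted with multiplicity.
\end{lem}

\begin{proof}
\emph{Step 1: The intertwining relation.}
For $\eta\in A_v$, contract the identity $d\ell\wedge\eta=0$ with $x-v$. This gives $(\ell-\ell(v))\eta=d\ell\wedge\partial\eta$. By linearity,
\[
\ell\eta=D_\ell\eta+d\ell\wedge\partial\eta\qquad(\eta\in A^d).
\]
Hence $\ell\eta=D_\ell\eta$ for $\eta\in Z$. The map $\rho$ vanishes on $Z^\perp=\omega A^{d-1}$ by the definition of $\cO$. Therefore
\[
\rho(T_\ell\eta)=\rho(D_\ell\eta)=\ell\rho(\eta)\qquad(\eta\in Z).
\]

\medskip\noindent\emph{Step 2: Surjectivity.}
The finite-dimensional space $\rho(Z)=\rho(A^d)$ is closed under multiplication by polynomials. Multiplication by $f_i$ is injective on $\cO$, so it is bijective on $\rho(Z)$. Thus $\rho(Z)$ is an ideal of $\cO$. It contains the unit $\rho(e_I)$ for any basis $I$, so it equals $\cO$.

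It follows that $\dim\cO\le\beta$ and that the critical points are isolated. For each critical point $w$, the number $\ell(w)$ is an eigenvalue of $T_\ell$. Hence $|\ell(w)|\le\max_v|\ell(v)|$, so the critical points lie in a bounded set that does not depend on the positive weights.

\medskip\noindent\emph{Step 3: Injectivity.}
Approximate $\alpha$ by positive weights $\alpha'$ to which Lemma~\ref{lem:OT} applies. Their critical points are bounded. We show that they cannot accumulate at a point $x_0\notin U$. Contraction of the critical equation with $x-x_0$ gives
\[
\sum_i\alpha_i'\Bigl(1-\frac{f_i(x_0)}{f_i(x)}\Bigr)=0.
\]
As $\alpha'\to\alpha$ and $x\to x_0$, the left side tends to $\sum_{f_i(x_0)=0}\alpha_i>0$, which is impossible.

So these $\beta$ points accumulate only at critical points for $\alpha$. The multiplicity of an isolated zero of a holomorphic map $\C^d\to\C^d$ is conserved under small perturbations. Hence $\dim\cO\ge\beta$, and $\rho|_Z$ is bijective.
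\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:model}, the operators $T_\ell$ commute. On the local algebra at a critical point $w$, multiplication by $\ell-\ell(w)$ is nilpotent. Simultaneous Schur triangularization therefore gives an orthonormal basis $u_1,\dots,u_\beta$ of $Z$ such that, after relabelling the critical points,
\begin{equation}\label{eq:schur}
\langle T_\ell u_k,u_k\rangle=\ell(w_k)\qquad\text{for all affine }\ell.
\end{equation}
Put $s_{kv}=\|\Pi_vu_k\|^2$. Then $\sum_vs_{kv}=1$, and \eqref{eq:schur} says that $\sum_vs_{kv}\ell(v)=\ell(w_k)$ for all $\ell$. By Proposition~\ref{prop:P},
\[
\sum_ks_{kv}=\tr(\Pi_vP)=m_v.
\]
Jensen's inequality gives $\varphi(w_k)\le\sum_vs_{kv}\varphi(v)$, and summing over $k$ proves \eqref{eq:main}. The last two identities follow by summing the first two relations of the theorem over $k$.
\end{proof}

\section{Proof of Theorem~\ref{thm:schoenberg} and Proposition~\ref{prop:explicit}}\label{sec:sch}

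Define
\begin{equation}\label{eq:kappa}
\kappa_{vv'}=\tr(P\Pi_vP\Pi_{v'})=\|\Pi_vP\Pi_{v'}\|_{\mathrm{HS}}^2.
\end{equation}
These numbers are symmetric and nonnegative, and $\sum_{v'}\kappa_{vv'}=m_v$. By Lemma~\ref{lem:OS} and the construction in Lemma~\ref{lem:inner}, they depend only on the weights and the labelled intersection poset.

\begin{proof}[Proof of Theorem~\ref{thm:schoenberg}]
\emph{Step 1: The inequality.}
Schur's inequality for the eigenvalues of $T_\ell$ gives
\begin{equation}\label{eq:scalar}
\begin{split}
\sum_k|\ell(w_k)|^2\le\|T_\ell\|_{\mathrm{HS}}^2
&=\sum_{v,v'}\kappa_{vv'}\,\ell(v)\overline{\ell(v')}\\
&=\sum_vm_v|\ell(v)|^2-\sum_{\{v,v'\}}\kappa_{vv'}|\ell(v)-\ell(v')|^2,
\end{split}
\end{equation}
with equality exactly when $T_\ell$ is normal. Summing over $\ell=x_1,\dots,x_d$ proves \eqref{eq:schd}. Equality holds there if and only if all the $T_{x_r}$ are normal.

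\medskip\noindent\emph{Step 2: Real arrangements give equality.}
Suppose that $\cA$ has real equations in the affine coordinates $y_1,\dots,y_d$. Then the $y_r$ are real at all vertices, so the $T_{y_r}$ are commuting self-adjoint operators. Each $T_{x_r}$ is a complex linear combination of these and the identity, and is therefore normal.

\medskip\noindent\emph{Step 3: Equality forces reality.}
Suppose that the $T_{x_r}$ are normal, and fix a critical point $w$. Let $\lambda(\eta)=\rho(\eta)(w)$ for $\eta\in A^d$. This functional vanishes on $Z^\perp$. On $Z$ it satisfies $\lambda T_{x_r}=x_r(w)\lambda$, so normality gives $\lambda T_{x_r}^*=\overline{x_r(w)}\lambda$.

The involution $\#$ commutes with $P$ and with every $\Pi_v$. Hence $(T_\ell\eta)^\#=T_\ell^*\eta^\#$ for $\eta\in Z$. The functional $\lambda'(\eta)=\overline{\lambda(\eta^\#)}$ therefore also vanishes on $Z^\perp$ and satisfies $\lambda'T_{x_r}=x_r(w)\lambda'$ on $Z$.

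Viewed on $\cO$ through Lemma~\ref{lem:model}, a functional with this property sends $g$ to $g(w)$ times its value at $1$. So $\lambda'$ is a multiple of $\lambda$. Since $e_I^\#=e_I$, all ratios $\lambda(e_J)/\lambda(e_I)$, with $I$ a basis and $|J|=d$, are real.

Fix a basis $I=\{i_1<\dots<i_d\}$ and use the affine coordinates $y_r=f_{i_r}/f_{i_r}(w)-1$. Write
\[
\frac{f_j}{f_j(w)}=1+\sum_{r=1}^dc_{jr}y_r.
\]
At $w$ we have $e_{i_r}=dy_r$ and $e_j=\sum_rc_{jr}\,dy_r$. Replacing the factor $e_{i_r}$ of $e_I$ by $e_j$ thus multiplies $\lambda(e_I)$ by $c_{jr}$. Every $c_{jr}$ is therefore real, and $\cA$ is real.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:explicit}]
By hypothesis and Lemma~\ref{lem:N}, every $N_j$ vanishes on $A^{d-1}$. So \eqref{eq:tele} gives $P_\prec=N_{j_1}$, and
\[
P=1-\frac{\partial^*\partial}{|\alpha|}.
\]
Let $\eta\in A_v$. If $v\in H_j$, then $e_j\partial\eta=\eta$ by Lemma~\ref{lem:N}. If $v\notin H_j$, then $e_j\partial\eta$ has no component in $A_v$. Hence $\Pi_v\partial^*\partial\Pi_v=\alpha_v\Pi_v$, and taking the trace gives the formula for $m_v$.

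For a line $X$ through $v$, let $\partial_{vX}=\Pi_X\partial:A_v\to A_X$. Its adjoint is $\sum\alpha_je_j$, summed over the $j$ with $H_j\cap X=\{v\}$. For such $j$ and $\xi\in A_X$, we have $\partial(e_j\xi)=\xi-e_j\partial\xi$. The last term is supported on lines contained in $H_j$, so it has no component in $A_X$. Therefore
\begin{equation}\label{eq:local}
\partial_{vX}\partial_{vX}^*=(\alpha_v-\alpha_X)\,\mathrm{Id}_{A_X}.
\end{equation}
For $v\ne v'$, the block $\Pi_v\partial^*\partial\Pi_{v'}$ is zero unless a line $X$ of $\cA$ contains both vertices. In that case it is $\partial_{vX}^*\partial_{v'X}$. By \eqref{eq:local}, its squared Hilbert--Schmidt norm is $\mu_X(\alpha_v-\alpha_X)(\alpha_{v'}-\alpha_X)$, as required.
\end{proof}

\section{Proof of Theorems~\ref{thm:constants} and~\ref{thm:real}}\label{sec:last}

\begin{proof}[Proof of Theorem~\ref{thm:constants}]
Index the vertices $v_I$ by the $d$-subsets of $\{1,\dots,n\}$, and put $\gamma=(n-d)/n$. By Proposition~\ref{prop:explicit}, every mass equals $\gamma$. For $I\ne J$, the coefficient $\kappa_{v_Iv_J}$ is $n^{-2}$ if $|I\cap J|=d-1$, and is zero otherwise.

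\medskip\noindent\emph{Case 1: $p=2$ and centroid zero.}
The pairs with $|I\cap J|=d-1$ are the edges of the Johnson graph. Its Laplacian has eigenvalues $r(n+1-r)$, $0\le r\le\min\{d,n-d\}$, and its kernel consists of the constants \cite{BH12}. Since $\sum_Iv_I=0$,
\begin{equation}\label{eq:johnson}
\sum_{\{I,J\}:\,|I\cap J|=d-1}\|v_I-v_J\|^2\ge n\sum_I\|v_I\|^2.
\end{equation}
Now \eqref{eq:schd} gives the constant $\gamma-1/n=(n-d-1)/n$.

For sharpness, choose distinct real numbers $z_1,\dots,z_n$ with sum zero, and put
\begin{equation}\label{eq:moment}
f_i(x)=z_i^d-x_1z_i^{d-1}+x_2z_i^{d-2}-\dots+(-1)^dx_d.
\end{equation}
These hyperplanes are real and in general position, and $x_1(v_I)=\sum_{i\in I}z_i$. This function of $I$ is a Laplacian eigenvector with eigenvalue $n$, because
\[
\sum_{i\in I,\ j\notin I}(z_i-z_j)=n\sum_{i\in I}z_i.
\]
As $T_{x_1}$ is self-adjoint, \eqref{eq:scalar} yields
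\[
\sum_k|x_1(w_k)|^2=\frac{n-d-1}{n}\sum_I|x_1(v_I)|^2.
\]
Move the centroid to the origin, which leaves $x_1$ unchanged, and multiply the other coordinates by $\varepsilon$. Vertices and critical points are equivariant under these affine maps. Letting $\varepsilon\to0$ shows that the constant is optimal.

\medskip\noindent\emph{Case 2: $p\ge1$.}
Apply \eqref{eq:main} to $\varphi=\|\cdot\|^p$. If a fixed arrangement is translated to infinity, the ratio of the two power sums tends to $\binom{n-1}d/\binom nd=\gamma$. So the constant is optimal.

\medskip\noindent\emph{Case 3: $0<p<1$.}
Write $\|\cdot\|_p$ for the Schatten quasi-norm. Each $P\Pi_vP$ is positive, of rank one, with trace $\gamma$. Weyl's inequality between eigenvalues and singular values \cite{Bha97}, followed by the subadditivity of $\|\cdot\|_p^p$ \cite{McC67}, gives
\[
\sum_k|\ell(w_k)|^p\le\|T_\ell\|_p^p\le\sum_v\|\ell(v)P\Pi_vP\|_p^p=\gamma^p\sum_v|\ell(v)|^p.
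\]
Take $\ell(x)=\langle x,\theta\rangle$ and average over unit vectors $\theta\in\C^d$. The average of $|\langle x,\theta\rangle|^p$ is a positive constant times $\|x\|^p$, so the bound follows.

For sharpness, start with an arrangement in general position and a vertex $v_0\ne0$. Choose a linear form $\ell$ with $\ell(v_0)=1$ and $\ell(v)\ne1$ at all other vertices. For small $\varepsilon>0$, the projective map
\[
x\mapsto\frac{x}{1-(1-\varepsilon)\ell(x)}
\]
produces another arrangement in general position. As $\varepsilon\to0$, one of its vertices tends to infinity and the others remain bounded. The centroid identity in Theorem~\ref{thm:main} gives
\[
\sum_k\|w_k\|^p\ge\Bigl\|\sum_kw_k\Bigr\|^p=\gamma^p\Bigl\|\sum_vv\Bigr\|^p=(\gamma^p+o(1))\sum_v\|v\|^p.\qedhere
\]
\end{proof}

\begin{rem}\label{rem:products}
Allow distinct complex $z_i$ in \eqref{eq:moment}, and suppose that $q(z)=\prod_i(z-z_i)$ has simple critical points. Identify $\C^d$ with the monic polynomials $g$ of degree $d$, so that $f_i(g)=g(z_i)$. The vertices are the monic divisors of $q$ of degree $d$. The critical equations say that $\sum_ih(z_i)/g(z_i)=0$ whenever $\deg h<d$. By partial fractions, they hold for every monic divisor $g$ of $q'$ of degree $d$. These $\binom{n-1}d$ divisors exhaust the critical points. For this arrangement, Theorem~\ref{thm:main} is thus Malamud's majorization of products of critical points by products of zeros.
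\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
If some hyperplanes $\{b_i=z_i\}$ share a point $x$, the corresponding hyperplanes $\{b_i=\Re z_i\}$ share $\Re x$. Hence, in both arrangements, any hyperplanes with a common point are independent. Every independent set is then nbc, and the two arrangements have the same independent sets. We may therefore identify their spaces $A^k$, the inner products, and the projections $P$.

For each basis $I$, the vertex of the second arrangement is the real part of the vertex of the first. So for a real linear form $\ell$, the compression belonging to the second arrangement is $(T_\ell+T_\ell^*)/2$. By Lemma~\ref{lem:model}, these self-adjoint operators have a common orthonormal eigenbasis $u_1',\dots,u_\beta'$, with eigenvalues $\ell(\xi_r)$. Taking real parts in \eqref{eq:schur} gives
\[
\ell(\Re w_k)=\sum_{r=1}^\beta|\langle u_k,u_r'\rangle|^2\,\ell(\xi_r)
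\]
for every real linear form $\ell$. The matrix $t_{kr}=|\langle u_k,u_r'\rangle|^2$ is doubly stochastic, which proves the theorem.
\end{proof}

\end{document}
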